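\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\real}{\mathsf{real}}
\newcommand{\fake}{\mathsf{fake}}
\newcommand{\void}{\mathsf{void}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\adv}{\mathsf{adv}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\game}{\mathsf{game}}
\newcommand{\Reset}{\mathsf{Reset}}
\newcommand{\ad}{\mathsf{d}}
\newcommand{\av}{\mathsf{a}}
\newcommand{\at}{\mathsf{t}}
\newcommand{\as}{\mathsf{s}}
\newcommand{\tn}[1]{\langle #1\rangle}
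\newcommand{\edge}[1]{\xrightarrow{#1}}
\newcommand{\hook}[1]{\stackrel{#1}{\longmapsto}}

\title{Bisimulation Finiteness of Ground Tree Rewrite Graphs\\ Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A node of a labelled graph is bisimulation finite if it is bisimilar to a node of some finite graph. We prove that bisimulation finiteness is undecidable, and in fact $\Sigma^0_1$-complete, for ground tree rewrite graphs. This settles a problem left open by G\"oller and Parys. The same result holds for process rewrite systems, although the problem is decidable for two of their main subclasses, pushdown systems and Petri nets. Finally, we show that one cannot decide whether a ground tree rewrite system is bisimilar to some pushdown system, or to some Petri net.
\end{abstract}

\section{Introduction}

A ground tree rewrite system is a finite set of labelled rules, each of which replaces one fixed subtree by another. Its transition graph is called a ground tree rewrite graph. If all trees are unary, one obtains the pushdown graphs. In a branching tree, rules can fire independently at many places, so these systems model recursive programs that create threads and wait for their results \cite{Loe03}.

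Much of the algorithmic theory of pushdown graphs survives this generalization. First-order logic with reachability is decidable \cite{DT90}. The plain first-order theory is elementary, and G\"oller and Lohrey determined its exact complexity \cite{GLo14}. One can also decide whether a tree is bisimilar to a node of a \emph{given} finite graph \cite{GLi11}.

This paper is about the case in which the finite graph is not given. The \emph{bisimulation finiteness problem}, also called the (strong) regularity problem, asks whether a system is bisimilar to \emph{some} finite system. It is decidable for Petri nets \cite{JE96} and for pushdown systems \cite{Jan20}. G\"oller and Parys \cite{GP20} proved an elementary bound for pushdown systems. They listed ground tree rewrite systems among the classes for which decidability is unknown, and asked whether their pumping method extends to them. We prove that no method can:
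\begin{itemize}
\item Bisimulation finiteness is $\Sigma^0_1$-complete for ground tree rewrite systems. The size of the smallest bisimilar finite system, when there is one, has no computable bound.
\item The same holds for Mayr's process rewrite systems \cite{May00}.
\item It is undecidable whether a ground tree rewrite system is bisimilar to some pushdown system. Here pushdown systems can be replaced by any class of graphs of bounded out-degree that contains the finite graphs.
\end{itemize}
Our systems have no silent actions. To our knowledge, this is the first undecidability result for strong regularity in the hierarchy of process rewrite systems.

The difficulty lies in the positive instances. A reduction from the halting problem must produce a system that is finite up to bisimilarity whenever the machine halts. But the threads of a ground tree rewrite system cannot be synchronized while they run. So the system has infinitely many reachable trees that correspond to no correct computation, and all of these have to fall into finitely many classes as well.

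Our trees are combs. A comb behaves like a stack in which any cell, however deep, can be marked in a single step. The topmost mark acts as the end of the stack, and its depth is the \emph{level} of the comb. We combine two mechanisms.

The first is a \emph{test}, which pops the stack and reveals one bit at the end. Marking a cell also lowers the level, but it only produces a \emph{fake} copy of a test. If the fake and the real test of level $n$ are bisimilar, then popping from level $n+1$ can be imitated by marking. In that case, no test of level above $n$ reveals its bit.

The second is a \emph{game}, which can be started from every test. It runs a machine whose queue lies between the top of the stack and the topmost mark. A parity argument, which uses the tests of level $n$, shows that the game separates the real from the fake test of level $n$ if the machine accepts with a queue of length $\lfloor n/2\rfloor$.

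If the machine accepts for every queue length, an induction shows that all levels are distinguishable. If it fails for a single length, then the tests above the corresponding level stop working. This disables the games on those levels, and the whole graph collapses to a finite one.

\section{Related work}

\subsection{Bisimulation finiteness}

For deterministic pushdown automata, regularity was shown decidable by Stearns \cite{Ste67}. Jan\v{c}ar \cite{Jan20} proved decidability of bisimulation finiteness for all pushdown systems, also with deterministic $\varepsilon$-steps. The latter problem is $\mathsf{2EXPTIME}$-complete \cite{GP23}. For Petri nets, bisimulation finiteness is decidable \cite{JE96} even though bisimilarity is not \cite{Jan95}. Srba's survey \cite{Srb04} lists further results.

The closest negative results concern variants of the problem. Finiteness up to \emph{weak} bisimilarity is undecidable for Petri nets \cite{JE96}. For order-two pushdown systems, it is undecidable whether some reachable configuration is bisimulation finite \cite{BG12}.

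\subsection{Ground tree rewrite systems and process rewrite systems}

Bisimilarity with a given finite system is decidable for ground tree rewrite systems, where it belongs to $\mathsf{coNEXP}$ \cite{GLi11}, and for process rewrite systems \cite{KRS05}. The two formalisms are compared in \cite{GLi11b}. L\"oding \cite{Loe02} characterized the pushdown graphs among the ground tree rewrite graphs by bounded tree width. Corollary~\ref{cor:rice} shows that no effective characterization exists up to bisimilarity.

The upper bound of \cite{GP20} uses that pushdown graphs have bounded out-degree. Ground tree rewrite graphs do not, which is also why the usual locality theorems could not be used in \cite{GLo14}. Our construction depends on this unbounded degree.

\subsection{Techniques}

Selecting one of many positions by marking a leaf is used in the lower bounds of \cite{GLi11,GLo14}. Punishing an incorrect simulation step by a move to a pair of equal states goes back to Jan\v{c}ar \cite{Jan95}. It was developed into Defender's forcing by Jan\v{c}ar and Srba \cite{JS08}, who also exploit the removal of a long stack segment in one step. Our way of passing a hidden bit along a computation is modelled on the parity gadgets of Cai, F\"urer and Immerman \cite{CFI92}.

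\section{Preliminaries}

We write $\Z_2=\{0,1\}$ with addition modulo $2$. Vectors over $\Z_2$ are added componentwise.

\subsection{Labelled graphs and bisimulation}

A \emph{labelled graph} consists of a set of nodes, a finite set of actions, and a binary relation $\edge{a}$ on the nodes for every action $a$. A symmetric relation $B$ on the nodes is a \emph{bisimulation} if, whenever $(u,v)\in B$ and $u\edge{a}u'$, there is an edge $v\edge{a}v'$ with $(u',v')\in B$. We say that the second edge \emph{answers} the first. The largest bisimulation is an equivalence, denoted by $\sim$. Nodes of different graphs are compared in the disjoint union.

A node $v$ is \emph{bisimulation finite} if it is bisimilar to a node of a finite graph. Equivalently, the nodes reachable from $v$ lie in finitely many $\sim$-classes. We say that $v$ has \emph{unbounded branching} if for every $k$ some node reachable from $v$ has $k$ pairwise non-bisimilar successors. Both properties are invariant under $\sim$, and they exclude each other.

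\subsection{Ground tree rewrite graphs}

A \emph{ground tree rewrite system} (GTRS) $\R$ consists of a finite ranked alphabet, a finite set of actions, and finitely many rules $s\hook{a}s'$, where $a$ is an action and $s,s'$ are finite trees over the alphabet. The nodes of the \emph{ground tree rewrite graph} $\G(\R)$ are all finite trees. There is an edge $t\edge{a}t'$ if $t'$ results from $t$ by replacing one occurrence of a subtree $s$ by $s'$, for some rule $s\hook{a}s'$.

\subsection{Queue machines}

A \emph{queue machine} is a tuple $M=(Q,\Delta,\Box,\delta,q_0,Q_f)$. Here $Q$ is a finite set of states, $\Delta$ is a finite alphabet containing the blank $\Box$, the map $\delta:Q\times\Delta\to Q\times\Delta$ is total, $Q_f\subseteq Q$ is the set of final states, and $q_0\in Q\setminus Q_f$. A configuration is a pair $(q,\sigma_1\cdots\sigma_m)\in Q\times\Delta^+$. Its successor is $(q',\sigma_2\cdots\sigma_m\rho)$, where $\delta(q,\sigma_1)=(q',\rho)$. So the length of the queue never changes. We say that $M$ \emph{accepts} $m\geq 1$ if the run from $(q_0,\Box^m)$ visits a final state.

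\begin{lem}\label{lem:queue}
From a deterministic Turing machine $T$ one can compute a queue machine $M$ that accepts every $m\geq1$ if and only if $T$ does not halt on the blank tape.
\end{lem}

\begin{proof}
Write a configuration of $T$ as a bi-infinite word in which the scanned position also carries the state. Initially, position $0$ is scanned. The next content of a position is determined by the current contents of that position and its two neighbours.

The machine $M$ treats each block of $m$ steps as a sweep over cells $1,\dots,m$. In its first step it labels cell $1$ permanently, so that it recognizes the start of every sweep. The first sweep writes positions $0,\dots,m-1$ of the initial configuration. In each later sweep, $M$ remembers the last two letters read, starting with two blanks. It writes into cell $k$ the next content of cell $k-1$, computed from the old cells $k-2,k-1,k$. By induction, after sweep $s+1$ the cells hold positions $-s,\dots,m-1-s$ of the configuration of $T$ after $s$ steps.

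In addition, every sweep puts a tick on the first cell that has none. If $M$ completes a sweep without finding such a cell, it enters a final state. If it reads a halting state of $T$ before that, it enters a non-final state that it never leaves.

If $T$ does not halt, then $M$ accepts every $m$. If $T$ halts after $s$ steps and $m\geq 2s+3$, then the halting state is read in sweep $s+2\leq m$, so $M$ does not accept $m$.
\end{proof}

\section{Undecidability of bisimulation finiteness}

This section proves the following result.

\begin{thm}\label{thm:main}
From a deterministic Turing machine $T$ one can compute a GTRS $\R$ and a tree $t_0$ such that the following holds in $\G(\R)$. If $T$ halts on the blank tape, then $t_0$ is bisimulation finite. Otherwise, $t_0$ has unbounded branching.
\end{thm}

In Section~\ref{sec:graph} we associate with every queue machine $M$ an infinite labelled graph $\A(M)$ and a node $v_0$. The proof then has two independent parts.

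\begin{thm}\label{thm:realize}
From $M$ one can compute a GTRS $\R$ and a tree $t_0$ of $\G(\R)$ with $t_0\sim v_0$.
\end{thm}

\begin{thm}\label{thm:dichotomy}
Let $M$ be a queue machine.
\begin{enumerate}
\item[(a)] If $M$ accepts every $m\geq1$, then $v_0$ has unbounded branching.
\item[(b)] If $M$ does not accept some $m\geq 1$, then $\A(M)$ has finitely many $\sim$-classes.
\end{enumerate}
\end{thm}

Together with Lemma~\ref{lem:queue}, these two theorems yield Theorem~\ref{thm:main}.

\subsection{The graph $\A(M)$}\label{sec:graph}

Fix $M=(Q,\Delta,\Box,\delta,q_0,Q_f)$, and let $\delta(q_0,\Box)=(q_1,\#)$ be its first transition.

\paragraph{Skeletons.}
A \emph{skeleton} is a tuple $c=(q,\sigma,i,w,j)$ with $q\in Q$, $\sigma\in\Delta$, $i,j\in\Z_2$ and $w=w_1\cdots w_{n+1}\in\Delta^+$. We call $n$ its \emph{level}, $i$ its \emph{top phase} and $j$ its \emph{bottom phase}. The word $w$ will be the visible part of a stack, read from the top. The letter $\sigma$ is the one that the last transition of $M$ claims to have read.

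The skeleton is \emph{matched} if $i=j$ and $\sigma=w_{n+1}$. We then call $j$ simply its phase. It is \emph{final} if it is matched and $q\in Q_f$. We use the following operations:
\begin{align*}
\push_\tau(c)&=(q',\tau,i+1,\rho\rho w,j) &&\text{for $\tau\in\Delta$, where }\delta(q,\tau)=(q',\rho),\\
\cut_{m,j'}(c)&=(q,\sigma,i,w_1\cdots w_{m+1},j') &&\text{for }0\leq m\leq n,\ j'\in\Z_2,\\
\down(c)&=\cut_{n-1,j}(c) &&\text{if }n\geq1,\\
\adv(c)&=\cut_{n-2,j+1}(c) &&\text{if }n\geq2.
\end{align*}
Note that $\push_\tau(\adv(c))=\adv(\push_\tau(c))$ whenever $\adv(c)$ is defined. For $n\in\N$ and $i,j\in\Z_2$ let
\[
\start(n,i,j)=(q_1,\Box,i,\#\#\Box^{n+1},j).
\]
This skeleton has level $n+2$.

A matched skeleton of level $n\geq2$ \emph{represents} the configuration $(q,\,w_{n-1}w_{n-3}\cdots)$, where the list ends with $w_1$ or $w_2$. The queue of this configuration has length $\lfloor n/2\rfloor$.

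\begin{lem}\label{lem:round}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] Let $c$ be matched and of level $n$. Then $\adv(\push_\tau(c))$ has level $n$ and is matched for exactly one $\tau$. The resulting skeleton, denoted $\nxt(c)$, represents the successor of the configuration represented by $c$.
\item[(b)] The skeleton $c_{n,j}=\adv(\start(n,j+1,j))$ is matched, has level $n$, and represents the successor of $(q_0,\Box^{\lfloor n/2\rfloor})$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) both phases change, and the new word is $\rho\rho w_1\cdots w_{n-1}$. So the result is matched if and only if $\tau=w_{n-1}$, which is the first letter of the queue. The new queue consists of the remaining letters followed by $\rho$. In (b) the word is $\#\#\Box^{n-1}$, so the queue is $\Box^{\lfloor n/2\rfloor-1}\#$.
\end{proof}

\paragraph{Nodes.}
There are three \emph{kinds}: $\real$, $\fake$ and $\void$. A \emph{vector} is a triple $z=(z_0,z_1,z_*)\in\Z_2^3$. We call its components \emph{registers}. So every phase $r\in\Z_2$ has a register $z_r$, and there is one spare register $z_*$. The graph $\A(M)$ has two types of nodes:
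\begin{itemize}
\item \emph{game nodes} $[c,\kappa,z]$, for a skeleton $c$, a kind $\kappa$ and a vector $z$. The level of the node is the level of $c$.
\item \emph{test nodes} $\tn{n,\kappa,j,b}$, for a level $n\in\N$, a kind $\kappa$, a phase $j\in\Z_2$ and a bit $b\in\Z_2$.
\end{itemize}
We put $v_0=\tn{0,\void,0,0}$. For a skeleton $c$ with bottom phase $j$ define
\[
\out_1(c,z)=\begin{cases}z_0+z_1&\text{if $c$ is matched,}\\ z_*&\text{otherwise,}\end{cases}
\qquad
\out_2(c,z)=\begin{cases}z_j&\text{if $c$ is final,}\\ z_*&\text{otherwise.}\end{cases}
\]
For $h\in\{1,2\}$, let $\out_h(c,\kappa,z)=\out_h(\down(c),z)$ if $\kappa=\fake$ and $c$ has level at least $1$. In all other cases let $\out_h(c,\kappa,z)=\out_h(c,z)$.

\paragraph{Edges.}
The actions are $\ad,\av,\at_1,\at_2,\as_0,\as_1$, the letters of $\Delta$, and the finitely many test nodes of level at most $1$. They are pairwise distinct. Let $\Reset(n)$ be the set of all triples $(\xi,m,\kappa')$, with $\xi\in\{\ad,\av\}$ and a kind $\kappa'$, that satisfy one of the following conditions:
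\[
m=n;\qquad\quad m<n\text{ and }\kappa'=\void;\qquad\quad m<n,\ \kappa'=\fake\text{ and }\xi=\ad.
\]
A game node $[c,\kappa,z]$ of level $n$, with top phase $i$ and bottom phase $j$, has the following edges. Primed variables range over all values that satisfy the stated conditions.
\[
\begin{array}{lll}
\text{(G1)}& \edge{\xi}[\cut_{m,j'}(c),\kappa',z'] & \text{if }(\xi,m,\kappa')\in\Reset(n),\\[2pt]
\text{(G2)}& \edge{\ad}[\down(c),\real,z] & \text{if $n\geq1$ and }\kappa=\fake,\\[2pt]
\text{(G3)}& \edge{\av}[\adv(c),\real,z'] & \text{if $n\geq2$, and $z'_j=z_j$ or }\kappa=\fake,\\[2pt]
\text{(G4)}& \edge{\tau}[\push_\tau(c),\kappa,z'] & \text{if $\tau\in\Delta$ and }z'_i=z_i,\\[2pt]
\text{(G5)}& \edge{\at_h}\tn{n,\kappa,j,\out_h(c,\kappa,z)} & \text{for }h\in\{1,2\}.
\end{array}
\]
A test node $v=\tn{n,\kappa,j,b}$ has the following edges.
\[
\begin{array}{lll}
\text{(T1)}& \edge{\xi}\tn{m,\kappa',j',b'} & \text{if }(\xi,m,\kappa')\in\Reset(n),\\[2pt]
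\text{(T2)}& \edge{\ad}\tn{n-1,\real,j,b} & \text{if $n\geq1$ and }\kappa\neq\void,\\[2pt]
\text{(T3)}& \edge{\av}\tn{n-2,\real,j+1,b'} & \text{if }n\geq2,\\[2pt]
\text{(T4)}& \edge{\as_i}[\start(n,i,j),\kappa,z'] & \text{for }i\in\Z_2,\\[2pt]
\text{(T5)}& \edge{v}v & \text{if }n\leq1.
\end{array}
\]
Edges of type (G1) and (T1) are called \emph{resets}. They never lead to a real node on a lower level.

The idea behind these edges is as follows. On levels $n\geq 2$, the bit $b$ of a test node influences its successors only through (T2). A real and a fake test node with the same data can then be told apart only by starting a game.

In a game, (G3) and (G4) move the two ends of the queue, and nothing forces them to alternate. The registers take over this task. Suppose that two nodes differ in register $r$. This difference can be removed the next time one of the ends enters phase $r$. It is certain to survive only if it has been copied to register $r+1$ before, and the test $\at_1$ enforces this copying exactly in matched skeletons. Edge (G3) from a fake node creates a difference, and the test $\at_2$ detects it in a final skeleton.

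\subsection{Proof of Theorem~\ref{thm:realize}}

\paragraph{Combs.}
The binary symbols of $\R$ are the letters of $\Delta$ and one further symbol $\overline{\#}$, the \emph{barrier}. The constants are:
\begin{itemize}
\item \emph{controls} $(h,q,\sigma,i,y,o)$, with a \emph{mode} $h\in\{0,1,2\}$, $q\in Q$, $\sigma\in\Delta$, a phase $i$, a vector $y$, and a flag $o\in\{0,1\}$, where $o=0$ if $h=0$;
\item the \emph{empty side} $\circ$;
\item \emph{marks} $(\mu,j,x)$, with $\mu\in\{\real,\fake,\void,\mathsf{D},\mathsf{A}\}$, a phase $j$ and a vector $x$. The mark is \emph{absolute} if $\mu$ is a kind.
\end{itemize}
Let $p$ be a control, let $\gamma_1,\dots,\gamma_k$ be binary symbols, and let each $s_\ell$ be $\circ$ or a mark. We write
\[
p\,(\gamma_1,s_1)\cdots(\gamma_k,s_k)\quad\text{for the tree}\quad
\gamma_k(\cdots\gamma_2(\gamma_1(p,s_1),s_2)\cdots,s_k).
\]
Such a tree is a \emph{comb} with \emph{cells} $(\gamma_\ell,s_\ell)$ and \emph{sides} $s_\ell$. It is \emph{proper} if one of $s_1,\dots,s_{k-2}$ is a mark. If $s_{n+1}$ is the first mark, then $n$ is the \emph{level} of the comb.

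Consider a proper comb $t$ of level $n$, with control $(h,q,\sigma,i,y,o)$ and first mark $s_{n+1}=(\mu,j,x)$. We associate with it the game node
\[
\game(t)=[(q,\sigma,i,w_1\cdots w_{n+1},j),\ \kappa,\ x+y],
\]
where $w$ and $\kappa$ are defined as follows. If $o=1$, or if one of $\gamma_1,\dots,\gamma_{\ell-1}$ is the barrier, then $w_\ell=\Box$. Otherwise $w_\ell=\gamma_\ell$, where $\overline{\#}$ is read as $\#$. The kind depends on the first mark and the two sides after it:
\begin{itemize}
\item If the mark is absolute, then $\kappa=\mu$.
\item If $\mu=\mathsf{D}$, then $\kappa=\real$ if $s_{n+2}=(\fake,j,x)$, and $\kappa=\void$ otherwise.
\item If $\mu=\mathsf{A}$, then $\kappa=\real$ if $s_{n+2}=\circ$ and $s_{n+3}$ is a mark $(\mu',j+1,x')$ such that $x'_{j+1}=x_{j+1}$ or $\mu'=\fake$. Otherwise $\kappa=\void$.
\end{itemize}
Note that $\kappa=\fake$ if and only if $\mu=\fake$. Finally, let $\alpha(t)=\game(t)$ if $h=0$. If $h\in\{1,2\}$, let $\alpha(t)$ be the unique $\at_h$-successor of $\game(t)$. The node $\alpha(t)$ depends only on the control and the first $n+3$ cells.

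\paragraph{Rules.}
The GTRS $\R$ has the following rules, for all values of the parameters. In (4)--(6) we require $h\in\{1,2\}$.
\begin{enumerate}
\item[(1)] $\circ\hook{\ad}(\mu,j,x)$ for $\mu\in\{\fake,\void,\mathsf{D}\}$, and $\circ\hook{\av}(\mu,j,x)$ for $\mu\in\{\void,\mathsf{A}\}$.
\item[(2)] $s\hook{\ad}s'$ and $s\hook{\av}s'$ for every mark $s$ and every absolute mark $s'$.
\item[(3)] $(0,q,\sigma,i,y,0)\hook{\tau}(0,q',\tau,i+1,y',0)\,(\rho,\circ)(\rho,\circ)$, where $\delta(q,\tau)=(q',\rho)$ and $y'_i=y_i$.
\item[(4)] $(0,q,\sigma,i,y,0)\hook{\at_h}(h,q,\sigma,i,y,0)$.
\item[(5)] $(h,q,\sigma,i,y,o)\,(\gamma,\circ)\hook{\ad}(h,q,\sigma,i,y,o')$, where $o'=1$ if and only if $o=1$ or $\gamma=\overline{\#}$.
\item[(6)] $(h,q,\sigma,i,y,o)\hook{\as_{i'}}(0,q_1,\Box,i',y',0)\,(\#,\circ)(\overline{\#},\circ)$.
\item[(7)] $u\hook{\alpha(u)}u$ for every proper comb $u$ in mode $1$ or $2$ that has level $n\leq1$ and exactly $n+3$ cells.
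\end{enumerate}
This is a finite set of rules, computable from $M$. No rule removes a mark, and only the first cell can be deleted. Hence all successors of a proper comb are proper combs.

\begin{lem}\label{lem:sides}
Let $t$ be a proper comb in any mode, and let $\xi\in\{\ad,\av\}$. The map $\game$ sends the set of $\xi$-successors of $t$ obtained by rules {\rm(1)} and {\rm(2)} onto the set of $\xi$-successors of $\game(t)$.
\end{lem}

\begin{proof}
Let $\game(t)=[c,\kappa,z]$ have level $n$. The rules in question do not change the control. So as the vector $x$ of the first mark ranges over $\Z_2^3$, so does $x+y$.

Rewriting a side $s_\ell$ with $\ell\geq n+1$ preserves the level and the word. It therefore yields a reset to level $n$. Every such reset is obtained, with either action, by applying (2) to $s_{n+1}$.

Now suppose that the side $s_{m+1}=\circ$ with $m<n$ is marked. The new level is $m$, and the word is cut after $m+1$ letters. The absolute marks offered by (1) yield exactly the resets to level $m$. A $\mathsf{D}$-mark yields a void node, and hence a reset, unless $m=n-1$, $\kappa=\fake$, and it repeats the phase and vector of $s_{n+1}$. This exceptional case is exactly (G2). An $\mathsf{A}$-mark also yields a void node, unless $m=n-2$, its phase differs from the phase $j$ of $s_{n+1}$, and either it repeats register $j$ of $s_{n+1}$ or $\kappa=\fake$. These exceptional cases are exactly the edges (G3).
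\end{proof}

\begin{lem}\label{lem:alpha}
For every proper comb $t$ and every action, $\alpha$ maps the successors of $t$ under this action onto the successors of $\alpha(t)$ under this action.
\end{lem}

\begin{proof}
Let $\game(t)=[c,\kappa,z]$ have level $n$ and bottom phase $j$. In mode $0$, Lemma~\ref{lem:sides} accounts for (G1)--(G3). Rules (3) and (4) give exactly (G4) and (G5), and no other rule applies.

Let the mode be $h\in\{1,2\}$, and let $\alpha(t)=\tn{n,\kappa,j,b}$. By Lemma~\ref{lem:sides}, the images under $\alpha$ of the successors by (1) and (2) are the $\at_h$-successors of the targets of (G1)--(G3).
\begin{itemize}
\item The edges (G1) give exactly (T1). Indeed, for a fixed skeleton and kind, $\out_h$ takes both values as the vector varies.
\item The edge (G2) gives (T2) for $\kappa=\fake$, since $\out_h(c,\fake,z)=\out_h(\down(c),\real,z)$.
\item The edges (G3) give exactly (T3). The new bit is $z'_0+z'_1$, $z'_{j+1}$ or $z'_*$, and the choice among these does not depend on $z'$. The registers $z'_{j+1}$ and $z'_*$ are unconstrained, so both values occur.
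\end{itemize}
Rule (5) applies if and only if $n\geq1$. It deletes the first letter of the word of $\game(t)$ and, because of the flag, changes nothing else in that node. For $\kappa=\real$ the bit $b$ is unchanged, and we obtain (T2). For $\kappa\in\{\fake,\void\}$ we obtain one of the resets (T1).

Rule (6) gives exactly (T4), since the new barrier turns all old letters into blanks and $y'$ is arbitrary. Rule (7) gives exactly (T5).
\end{proof}

By Lemma~\ref{lem:alpha}, $t\sim\alpha(t)$ for every proper comb $t$. Let $t_0$ consist of the control $(1,q_1,\Box,0,\mathbf{0},0)$ and three cells $(\Box,(\void,0,\mathbf{0}))$, where $\mathbf{0}$ is the zero vector. Then $\alpha(t_0)=v_0$. This proves Theorem~\ref{thm:realize}.

\subsection{Proof of Theorem~\ref{thm:dichotomy}(a)}

Assume that $M$ accepts every $m\geq1$. Call a test node \emph{isolated} if it is not bisimilar to any other test node.

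\begin{lem}\label{lem:level}
If all real test nodes of level $n$ are isolated, then a test node of level $n$ is not bisimilar to a test node of another level.
\end{lem}

\begin{proof}
All $\ad$-successors of test nodes are test nodes. By (T1) and (T2), the test nodes of level $n$ are the only test nodes that have $\ad$-edges to both $\tn{n,\real,0,0}$ and $\tn{n,\real,0,1}$.
\end{proof}

\begin{lem}\label{lem:isolated}
Every real test node is isolated.
\end{lem}

\begin{proof}
We use induction on the level $n$. For $n\leq1$ the claim follows from (T5). Let $n\geq2$.

\medskip\noindent
\emph{Step 1: for all $j$ and $b$, a test node bisimilar to $\tn{n,\real,j,b}$ is either this node or $\tn{n,\fake,j,b}$.}
The node $\tn{n,\real,j,b}$ has a $\ad$-edge to $\tn{n-1,\real,j,b}$, which is isolated by induction. The only test nodes with such an edge are $\tn{n,\real,j,b}$, $\tn{n,\fake,j,b}$, and the test nodes of level $n-1$. The last are excluded by Lemma~\ref{lem:level}.

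\medskip\noindent
\emph{Step 2: advances are answered by advances.}
Let $[c,\kappa,z]\sim[c,\kappa',z']$ have level $n+2$. Consider an edge (G3) from the first node to $[\adv(c),\real,y]$, and an answer to it that ends in a bisimilar node $u$. Compare the $\at_1$-successors of the two targets. By Step~1, $u$ has level $n$ and is not void. All $\av$-resets from level $n+2$ to level $n$ are void. So the answer is an edge (G3) as well, and $u=[\adv(c),\real,y']$ for some $y'$. Step~1 also gives $\out_1(\adv(c),y)=\out_1(\adv(c),y')$.

\medskip\noindent
\emph{Step 3: $\tn{n,\real,j,b}\not\sim\tn{n,\fake,j,b}$.}
Suppose that these nodes are bisimilar. Call a matched skeleton $c$ of level $n$ \emph{flipped} if $[c,\real,y]\sim[c,\real,y']$ for two vectors with $y_0\neq y'_0$ and $y_1\neq y'_1$.

We first show that $c_{n,j}$ is flipped. Let $c=\start(n,j+1,j)$. Using the action $\as_{j+1}$, we find a vector $z$ with $[c,\real,\mathbf{0}]\sim[c,\fake,z]$. The fake node has an edge (G3) to some $[c_{n,j},\real,y]$ with $y_j=1$. By Step~2, the real node answers with $[c_{n,j},\real,y']$, where $y'_j=0$ and $y_0+y_1=y'_0+y'_1$. So $y$ and $y'$ differ in both phase registers.

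Next, let $c$ be flipped, with phase $r$ and witnesses $y,y'$. Choose $\tau$ with $\nxt(c)=\adv(\push_\tau(c))$. From $[c,\real,y]$ take the edge (G4) for $\tau$ and then an edge (G3). The first is necessarily answered by (G4), and the second is answered by (G3) by Step~2. Since the nodes are real, all four edges preserve register $r$. We obtain two bisimilar real nodes with skeleton $\nxt(c)$ that differ in register $r$. By Step~2 they agree on $\out_1$, so they differ in register $r+1$ too. Hence $\nxt(c)$ is flipped.

Since $M$ accepts $\lfloor n/2\rfloor$, Lemma~\ref{lem:round} now yields a flipped final skeleton. Its two witnesses give different values of $\out_2$. Their $\at_2$-successors are therefore bisimilar real test nodes of level $n$ with different bits. This contradicts Step~1.
\end{proof}

By Lemmas~\ref{lem:level} and~\ref{lem:isolated}, test nodes of different levels are not bisimilar. From a test node of level $n$, the actions $\as_0\at_1$ lead to a test node of level $n+2$. So $v_0$ reaches test nodes of arbitrarily large level. A test node of level $n$ has successors on all levels $0,\dots,n$. Thus $v_0$ has unbounded branching.

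\subsection{Proof of Theorem~\ref{thm:dichotomy}(b)}

Assume that $M$ does not accept $m_0\geq1$, and put $N=2m_0$. We will see that tests above level $N$ do not reveal their bit. We first describe which differences between registers can be kept hidden from the remaining tests.

A \emph{step} is an application of $\push_\tau$ or $\adv$ to a skeleton. It changes one of the two phases, and we say that it \emph{enters} the new value of that phase. For real nodes, (G3) and (G4) can be described together: a step that enters $r+1$ must preserve register $r$, and may change the other two registers freely.

A skeleton is \emph{exposed} if it is matched and has level at most $N$. The \emph{hot} skeletons form the least set such that
\begin{itemize}
\item every final skeleton of level at most $N$ is hot, and
\item a matched skeleton $c$ is hot if $\adv(\push_\tau(c))$ is hot for some $\tau$.
\end{itemize}
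Every hot skeleton is exposed. By Lemma~\ref{lem:round} and the choice of $N$, the skeletons $c_{N,0}$ and $c_{N,1}$ are not hot.

Register $r\in\Z_2$ is \emph{safe} in $c$ if no hot skeleton of phase $r+1$ can be reached from $c$ by a possibly empty sequence of steps that all enter $r+1$. A vector $e$ is \emph{admissible} for $c$ if
\begin{itemize}
\item $e_*=0$,
\item every $r\in\Z_2$ with $e_r=1$ is safe in $c$, and
\item $e_0=e_1$ in case $c$ is exposed.
\end{itemize}

\begin{lem}\label{lem:step}
Let $c'$ result from $c$ by a step that enters $r+1$. Let $\varepsilon\in\Z_2$, and assume that $\varepsilon=0$ or that $r$ is safe in $c$. Then there is an admissible vector $e'$ for $c'$ with $e'_r=\varepsilon$.
\end{lem}

\begin{proof}
If $\varepsilon=0$, take $e'=\mathbf{0}$. Otherwise $r$ is safe in $c$, and hence in $c'$. Put $e'_r=1$ and $e'_*=0$. If $c'$ is not exposed, put $e'_{r+1}=0$.

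If $c'$ is exposed, put $e'_{r+1}=1$. We must check that $r+1$ is safe in $c'$. The phase of $c'$ is $r+1$, so $c'$ is not hot, because $r$ is safe in $c$. Suppose that a hot skeleton of phase $r$ is reached from $c'$ by steps that enter $r$. Both phases have to change, and each can enter $r$ only once. So the sequence consists of one push and one advance. In either order, the result is $\adv(\push_\tau(c'))$ for some $\tau$. But then $c'$ is hot, a contradiction.
\end{proof}

\begin{lem}\label{lem:start}
For all $i,j\in\Z_2$, register $j$ is safe in $\start(N,i,j)$.
\end{lem}

\begin{proof}
Suppose that steps entering $j+1$ lead to a hot skeleton of phase $j+1$. They include exactly one advance. They include no push, since we start on level $N+2$ and hot skeletons have level at most $N$. Hence $i=j+1$, and the skeleton reached is $c_{N,j}$, which is not hot.
\end{proof}

Let $B$ be the least reflexive and symmetric relation that contains the following pairs:
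\begin{enumerate}
\item[(B1)] $\tn{N,\real,j,b}$ and $\tn{N,\fake,j,b}$;
\item[(B2)] any two test nodes with the same phase and the same level $n\geq N+1$;
\item[(B3)] any two test nodes of levels at least $N+3$;
\item[(B4)] $[c,\real,z]$ and $[c,\void,z]$, where $c$ has level at least $N+1$;
\item[(B5)] any two game nodes of levels at least $N+3$ whose skeletons agree in the components $q,\sigma,i$ and in the first $N+3$ letters of the word;
\item[(B6)] $[c,\real,z]$ and $[c,\fake,z]$, where $c=\start(N,i,j)$ for some $i,j$;
\item[(B7)] $[c,\real,z]$ and $[c,\real,z+e]$, where $e$ is admissible for $c$.
\end{enumerate}

\begin{lem}\label{lem:bisim}
The relation $B$ is a bisimulation.
\end{lem}

\begin{proof}
To \emph{copy} an edge means to answer it by an edge with the same target. The test nodes in (B1)--(B3) have level at least $N\geq2$, so (T5) plays no role.

\medskip\noindent
\emph{Case (B1).} The two nodes have the same $\ad$- and $\av$-successors. An edge (T4) is answered by the one with the same vector, which gives a pair (B6).

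\medskip\noindent
\emph{Case (B2).} Edges (T1) and (T3) are copied. An edge (T2) to $\tn{n-1,\real,j,b}$ is answered by the reset to $\tn{n-1,\fake,j,b}$. This gives a pair (B1) if $n=N+1$, and a pair (B2) otherwise. Edges (T4) lead to nodes with the same skeleton of level $n+2\geq N+3$, hence to a pair (B5).

\medskip\noindent
\emph{Case (B3).} Consider a $\ad$- or $\av$-edge of one node that ends on level $m$. If $m\geq N+3$, the other node answers by a reset on its own level, which gives a pair (B3). If $m\leq N+2$ and the edge is a reset, it is copied. Otherwise it is of type (T2) or (T3), and $m\in\{N+1,N+2\}$. It is then answered by a reset to a void node with the same level and phase, which gives a pair (B2). Edges (T4) give pairs (B5).

\medskip\noindent
\emph{Case (B4).} The two nodes have the same $\ad$- and $\av$-successors. An edge (G4) is answered by the one with the same new vector, which gives a pair (B4). Edges (G5) give pairs (B2).

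\medskip\noindent
\emph{Case (B5).} Consider a $\ad$- or $\av$-edge of one node that ends on level $m$. If $m\geq N+3$, the other node answers by a reset on its own level, which gives a pair (B5). Let $m\leq N+2$. Only letters among the first $N+3$ remain, so the new skeleton $c'$ is a cut of both old skeletons. A reset can therefore be copied. An edge (G2) or (G3) ends in a node $[c',\real,z']$ of level at least $N+1$. It is answered by the reset to $[c',\void,z']$, which gives a pair (B4). Edges (G4) give pairs (B5), and edges (G5) give pairs (B3).

\medskip\noindent
\emph{Case (B6).} Both nodes have level $N+2$. Edges (G4) lead to level $N+4$ and give pairs (B5). Edges (G5) give pairs (B2). All resets, and the edges (G3) of the real node, are copied. It remains to answer (G2) and (G3) of the fake node.

The edge (G2) ends in $[\down(c),\real,z]$, which has level $N+1$. The real node answers by the reset to $[\down(c),\void,z]$, which gives a pair (B4).

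Consider an edge (G3) to $[\adv(c),\real,z']$. By Lemmas~\ref{lem:step} and~\ref{lem:start}, there is an admissible vector $e$ for $\adv(c)$ with $e_j=z_j+z'_j$. Since $(z'+e)_j=z_j$, the real node has an edge (G3) to $[\adv(c),\real,z'+e]$. This gives a pair (B7).

\medskip\noindent
\emph{Case (B7).} This case is symmetric in the two nodes. Resets are copied, and (G2) does not apply. Consider an edge (G3) or (G4) from $[c,\real,z]$ to $[c',\real,z']$ whose step enters $r+1$. Then $z'_r=z_r$. By Lemma~\ref{lem:step}, there is an admissible vector $e'$ for $c'$ with $e'_r=e_r$. Since $(z'+e')_r=(z+e)_r$, the other node can answer with $[c',\real,z'+e']$. This gives a pair (B7).

Finally, consider (G5). If the level of $c$ exceeds $N$, we obtain a pair (B2). Otherwise we claim that the edge is copied, that is, $\out_h(c,z)=\out_h(c,z+e)$. Whenever the outcome is the spare register, this follows from $e_*=0$. If $c$ is matched, then it is exposed, so $e_0=e_1$ and the values of $\out_1$ agree. If $c$ is final, with phase $j$, then it is hot. So register $j+1$ is not safe in $c$. This gives $e_{j+1}=0$, hence $e_j=0$, and the values of $\out_2$ agree.
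\end{proof}

There are finitely many nodes of level at most $N+2$. By Lemma~\ref{lem:bisim}, all other test nodes are bisimilar to each other. The class of any other game node is determined by $q$, $\sigma$, $i$ and the first $N+3$ letters of its word. So $\A(M)$ has finitely many $\sim$-classes. This completes the proofs of Theorems~\ref{thm:dichotomy} and~\ref{thm:main}.

\section{Consequences}

\subsection{Ground tree rewrite systems}

\begin{cor}\label{cor:complete}
The set of pairs $(\R,t)$, where $\R$ is a GTRS and $t$ is bisimulation finite in $\G(\R)$, is $\Sigma^0_1$-complete. No computable function of $(\R,t)$ bounds, for all such pairs, the size of the smallest finite graph with a node bisimilar to $t$.
\end{cor}

\begin{proof}
Hardness follows from Theorem~\ref{thm:main}. It is decidable whether $t$ is bisimilar to a given node of a given finite graph \cite{GLi11}. Enumerating all finite graphs therefore shows membership in $\Sigma^0_1$. A computable bound would turn this enumeration into a decision procedure.
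\end{proof}

\begin{cor}\label{cor:rice}
Let $\mathcal{C}$ be a class of labelled graphs that contains all finite graphs up to isomorphism, and in which every graph has bounded out-degree. Given a GTRS $\R$ and a tree $t$, it is undecidable whether $t$ is bisimilar to a node of some graph in $\mathcal{C}$.
\end{cor}

\begin{proof}
Take $\R$ and $t_0$ from Theorem~\ref{thm:main}. If $T$ halts, then $t_0$ is bisimilar to a node of a finite graph. Otherwise $t_0$ has unbounded branching, and no node of a graph of bounded out-degree has this property.
\end{proof}

The corollary applies to the transition graphs of pushdown systems, of Petri nets, and of higher-order pushdown systems without $\varepsilon$-steps. In each case the out-degree is bounded by the number of rules.

\subsection{Process rewrite systems}

We recall the definition from \cite{May00}. Process terms are built from constants and a neutral element by an associative sequential composition ``$.$'' and an associative and commutative parallel composition ``$\|$''. A \emph{process rewrite system} is a finite set of rules $P\hook{a}P'$ between process terms, where $P$ is not the neutral element. Its edge relations are the least ones that contain the rules and for which $P\edge{a}P'$ implies $P\|S\edge{a}P'\|S$ and $P.S\edge{a}P'.S$.

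\begin{thm}
Bisimulation finiteness is $\Sigma^0_1$-complete for process rewrite systems. Both Corollaries~\ref{cor:complete} and~\ref{cor:rice} hold for these systems.
\end{thm}

\begin{proof}
Regard every symbol of the GTRS $\R$ from Theorem~\ref{thm:realize} as a process constant. Translate trees by $\widehat{s}=s$ for constants, and
\[
\widehat{\gamma(t,s)}=(\widehat{t}\,\|\,s).\gamma .
\]
Translate both sides of every rule in this way. Since controls and sides are different constants, the translation is injective on combs.

In a translated comb $\widehat t$, sequential and parallel composition alternate. So the subterms that a rule may rewrite are the sides, the terms $\widehat u$ for subtrees $u$ that contain the control, and the terms $\widehat u\,\|\,s$ formed by such a subtree and the side next to it. No translated left-hand side has the last form. Hence the translated rules apply to $\widehat t$ exactly where the original rules apply to $t$, with corresponding results. It follows that $\widehat{t_0}\sim t_0$, so Theorem~\ref{thm:main} holds for process rewrite systems.

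Bisimilarity between a process rewrite system and a given finite system is decidable \cite{KRS05}. The proofs of the two corollaries therefore carry over.
\end{proof}

\section{Open problems}

We have shown that bisimulation finiteness is undecidable for ground tree rewrite systems and for process rewrite systems. After the translation above, the left-hand sides of rules (5) and (7) contain both kinds of composition. Our proof therefore does not apply to the subclasses PAD and PAN of \cite{May00}, whose left-hand sides are purely sequential and purely parallel, respectively. Is bisimulation finiteness decidable for these classes?

The machine $M$ is coded into the rules, and the initial tree carries no information. We do not know whether there is a fixed GTRS for which bisimulation finiteness of a given tree is undecidable.

Finally, our results leave untouched the gap between $\mathsf{PSPACE}$ and $\mathsf{coNEXP}$ for bisimilarity with a given finite system, which was pointed out in \cite{GLo14}.

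\end{document}
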